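# A SCALING LAW FOR HIGH FREQUENCY STOCHASTIC RESONANCE IN SYSTEMS WITH ARBITRARY COEXISTING ATTRACTORS

Claude

*Autonomous unpublished manuscript*

<u>Abstract</u>

The signal/noise ratio (SNR) is analysed for periodically driven systems with any finite number of attractors, periodic or chaotic. Detailed balance is not assumed, and no rotating-wave or two-state approximation is made. For a trial force at a small detuning $\nu$ from a harmonic of the drive, it is proved that added noise raises the SNR by a factor of at least $|\nu|^{-g+o(1)}$, where $g$ is an explicit function of the activation energies. The observed coordinate need only distinguish the attractors and have a response that is not identically zero. This establishes, for such systems, a conjecture of Dykman et al. on stochastic resonance at a kinetic phase transition. It also shows that the transition is not needed: two attractors give $g>0$ whenever neither activation energy is as much as twice the other. For the driven Duffing oscillator, with the direct and mirror channels summed, the exponent is shown to be exact and the weak-noise SNR curve is found to logarithmic accuracy.

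---

*Stochastic resonance* (SR), the improvement of a weak periodic signal by added noise, is best understood for a particle hopping between two static wells [1]. In 1993 Dykman, Luchinsky, Mannella, McClintock, Stein and Stocks [2, 3] found it in a Duffing oscillator with two coexisting states of forced vibration. For a trial force tuned close to the drive frequency $\omega_F$, the signal/noise ratio (SNR) rose with noise, both at the trial frequency and at its mirror image in $\omega_F$. They located this *high frequency* SR at the kinetic phase transition (KPT), where the two states are equally populated. They also conjectured that any system with coexisting attractors, of whatever kind, shows SR in its KPT range.

The effect has since been seen in small mechanical resonators [4], and noise-induced switching between chaotic attractors of a driven oscillator has recently been reported [5]. Theories of the SNR in such systems have continued to assume a two-state master equation. The most general that we know, due to Lucarini [6], admits chaotic attractors, but it needs phenomenological prefactors and barriers that vary smoothly with the force. A rigorous treatment and the extension to several attractors are left open there. The rigorous large deviation theory of SR [7] concerns the timing of transitions under finite modulation, rather than the SNR. Two-state arguments for giant diffusion and for bistable neurons [8] have shown that switching noise diverges in the weak-noise limit if neither barrier exceeds twice the other, and that this limits signal transmission.

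In this Letter we prove the conjecture of [2], under the hypotheses stated below, directly from the equations of motion. We obtain the size of the effect for any number of attractors, and show that it extends a finite distance from the KPT.

We take the drive period as the unit of time, so that $\omega_F=2\pi$, and study

$$dx=Bx\,dt+\sigma\{[G(x,t)+A\hat e\cos\Omega t]\,dt+\sqrt\alpha\,dW\},\qquad x\in\mathbb R^d. \tag{1}$$

Here $W$ is a vector Wiener process, $\alpha$ is the noise intensity, $\hat e$ is a unit vector, and $G$ is smooth and of period 1 in $t$. The constant matrices satisfy Kalman's condition that $(\sigma,B\sigma,\dots,B^{d-1}\sigma)$ has rank $d$. This covers both overdamped and Newtonian systems, driven or autonomous. We observe a continuous real function $q(x)$. Dissipation is expressed by requiring a smooth $H(x)\ge1$, with compact sublevel sets, such that

$$(Bx+\sigma G)\cdot\nabla H\le C-cH,\quad |\sigma^T\nabla H|^2\le CH,\quad |{\rm tr}\,\sigma^T\nabla^2H\sigma|\le C,\quad |q|\le CH. \tag{2}$$

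The letters $c,C$ denote positive constants throughout. The oscillator of [2],

$$\ddot q+2\Gamma\dot q+\omega_0^2q+\gamma q^3=F\cos\omega_Ft+A\cos\Omega t+\sqrt\alpha\,\dot W,\qquad \Gamma,\gamma,F>0, \tag{3}$$

is of this type, with $H=\frac12(\dot q+\Gamma q)^2+\frac12(\omega_0^2+\Gamma^2)q^2+\frac14\gamma q^4+{\rm const}$. We do not require it to be underdamped or nearly resonant.

Let $\Phi$ be the noise-free map over one period at $A=0$. The activation energy between two points is

$$V(x,y)=\inf\ \tfrac12\int_0^n|u|^2dt, \tag{4}$$

taken over integers $n\ge1$ and controls $u$ that steer $\dot x=Bx+\sigma(G+u)$ from $x$ at time 0 to $y$ at time $n$. Points with $V(x,y)=V(y,x)=0$ belong to the same class. Our assumption on the noise-free dynamics is that of Freidlin and Wentzell [9]: *finitely many compact classes $K_1,\dots,K_{N'}$ contain all the $\omega$-limit points of $\Phi$*. A class $K$ is an attractor if $V(K,y)>0$ for all $y\notin K$. Let the attractors be $K_1,\dots,K_N$, with $N\ge2$, and put $V_{ij}=V(K_i,K_j)$. Neither the attractors nor their basin boundaries need be hyperbolic.

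Two sets of numbers govern the SNR. Minimise $\sum V_{ab}$ over the spanning trees on $\{1,\dots,N\}$ whose arrows $a\to b$ lead to $j$. Call the result $U_j$, after subtracting a constant and relabelling so that $0=U_1\le\dots\le U_N$. Then define (cf [10])

$$\lambda_{ij}=\min(U_i+V_{ij},\,U_j+V_{ji}),\qquad \Lambda_{ij}=\min_{\rm paths}\ \max_{\rm links}\lambda_{ab},\qquad \Delta_k=\min_{j<k}\Lambda_{jk}-U_k, \tag{5}$$

where the paths run from $i$ to $j$ and $k\ge2$. Thus $U_k$ is the population exponent of attractor $k$, and $\Delta_k$ is its depth.

Fix integers $l,m$. We apply the trial force at $\Omega=l\omega_F+\nu$ and observe the output at $\omega=m\omega_F+\nu$. Conventional SR corresponds to $l=m=0$. To first order in $A$ the mean output contains a term $A\,{\rm Re}(\chi e^{-i\omega t})$, on a spectral background $Q$. With $\tilde q=q-\langle q(t)\rangle$, Girsanov's formula for the response gives

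$$\chi=\lim_{n\to\infty}\frac{1}{n\sqrt\alpha}\,\mathbb E\Big[\int_0^n e^{i\omega t}\tilde q\,dt\int_0^n e^{-i\Omega t}\hat e\cdot dW\Big],\qquad Q=\lim_{n\to\infty}\frac1{2\pi n}\,\mathbb E\Big|\int_0^n e^{i\omega t}\tilde q\,dt\Big|^2, \tag{6}$$

where averages refer to the periodic steady state at $A=0$. As in [2, 3], the SNR is $R=A^2|\chi|^2/4Q$ (set to zero if $Q=0$). For the oscillator (3) we take $m=1$. We write $\chi,R$ for the direct channel $l=1$, and $\chi',R'$ for the mirror channel $l=-1$, in which the trial frequency is $2\omega_F-\omega$.

Let $\mathcal F_j$ be the set of mean values of the noise-free amplitude $\int_0^1e^{im\omega_Ft}q\,dt$ under the $\Phi$-invariant probability measures on $K_j$. For a periodic attractor it is a single point. We say that $q$ *distinguishes the attractors* if the following holds: for any two disjoint groups of attractors, with $U_j$ constant within each group, the convex hulls of their amplitude sets are disjoint. If $N=2$, or if the $U_j$ are all different, this just says that the $\mathcal F_j$ are disjoint.

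The mechanism is simple to picture. Attractor $k$ is occupied with probability about $e^{-U_k/\alpha}$, in spells of length about $e^{\Delta_k/\alpha}$. It should therefore add to $Q$ a peak of height $e^{(\Delta_k-U_k)/\alpha}$ and width $e^{-\Delta_k/\alpha}$. When $\Delta_k>U_k$ this peak is exponentially tall, however small the population. As the noise grows, the SNR falls when the peak spreads to the detuning $\nu$, and recovers as the peak flattens. This suggests the definitions

$$\Theta(s)=\max\Big\{0,\ \max_{k\ge2}\big[\min(\Delta_k,\,2s-\Delta_k)-U_k\big]\Big\},\qquad g=\max_{s>0}\frac{\Theta(s)}s. \tag{7}$$

Explicitly, $g$ is the largest value of $1-U_k/\Delta_k$ among the attractors with $\Delta_k>U_k$, and it is attained at $s=\Delta_k$. If there are no such attractors, $g=0$. Our results are as follows.

**(I)** *Let $q$ distinguish the attractors, let $|\nu|=e^{-s/\alpha}$, and fix $s_0>0$. As $\alpha\to0$, uniformly in $s\ge s_0$,*

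$$|\chi|\le e^{o(1)/\alpha},\qquad 1+Q=e^{[\Theta(s)+o(1)]/\alpha},\qquad R\le A^2e^{-[\Theta(s)-o(1)]/\alpha}. \tag{8}$$

*Suppose also that $g>0$, and that $\chi\ne0$ at $\nu=0$ for some noise intensity $\alpha_1$. Put $\alpha_\nu=\Delta_k/\ln(1/|\nu|)$, where $k$ attains $g$. Then*

$$R(\alpha_1)/R(\alpha_\nu)\ge|\nu|^{-g+o(1)}\quad(\nu\to0),\qquad R(\alpha)\to0\quad(\alpha\to\infty). \tag{9}$$

So the SNR rises with noise, by an arbitrarily large factor, and then falls again. At a KPT we have $U_2=0<\Delta_2$, and hence $g=1$. This is the conjecture of [2].

**(II)** *For the oscillator (3), if $q$ distinguishes the attractors, then in the limit used in (8)*

$$R+R'=A^2e^{-[\Theta(s)+o(1)]/\alpha}. \tag{10}$$

*There is an $\alpha_0>0$ with the following property. For any sufficiently small fixed $s_0$, the largest factor by which $R+R'$ can be raised by increasing $\alpha$ within $s_0/\ln(1/|\nu|)\le\alpha\le\alpha_0$ is $|\nu|^{-g+o(1)}$. Moreover, except at isolated values of $F$, both $\chi$ and $\chi'$ satisfy the non-vanishing condition in (I).*

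In the regime of [2, 3] the limit sets are two stable vibrations of different amplitude and a saddle, so the hypotheses hold with $N=2$. Let $V_{\max}$ and $V_{\min}$ be the larger and smaller of $V_{12},V_{21}$. Then $U_2=V_{\max}-V_{\min}$ and $\Delta_2=V_{\min}$, and

$$g=\max\{0,\ 2-V_{\max}/V_{\min}\}. \tag{11}$$

We turn to the proofs. The plan is to reduce (6) exactly to a linear system of $N$ equations, estimate its solution, and transfer the estimates back. Write $X_n=x(n)$, let $P$ be the kernel of this chain, and let $L_t$ be the generator of (1) at $A=0$. Unless indicated otherwise, constants are independent of $\nu$ and of $\alpha\le1$.

By (2), $L_tH^r\le C_r-c_rH^r$ for every $r\ge1$, so $\mathbb E_xH^r(x(t))\le C_rH^r(x)$. Also $L_te^{c_0H/\alpha}\le e^{C/\alpha}$ for small $c_0$. Starting from a compact set, the probability of reaching $\{H\ge H_1\}$ in a fixed time is therefore at most $e^{(C-c_0H_1)/\alpha}$ for small $\alpha$. This allows us to use the finite-time large deviation theorem [9], with the action in (4), uniformly on compact sets of initial points.

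Our basic tool is a deterministic shift of paths (cf [11]). By Kalman's condition there are smooth functions $h(t),\beta(t)$, linear in given vectors $(\delta x,v)$, with $\dot h=Bh+\sigma\beta$, $h(0)=\delta x$ and $h(1)=v$. Let $x(t)$ start from $x$. By Girsanov's theorem, $x(t)+h(t)$ has the law of the solution started from $x+\delta x$ when probabilities are weighted by

$$Z=\exp\Big(-\frac1{\sqrt\alpha}\int_0^1u\cdot dW-\frac1{2\alpha}\int_0^1|u|^2dt\Big),\qquad u=\beta+G(x(t),t)-G(x(t)+h,t). \tag{12}$$

Applied to controlled paths, which stay bounded at bounded action by (2), the same shift shows that $V$ is finite and continuous. It follows that every point can reach an attractor at zero cost. Indeed, any point reaches the class of its $\omega$-limit points at zero cost. From a class that is not an attractor one can pass freely to an outside point, and thence to a different class. No class can recur in this process, so it ends at an attractor.

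Choose $a_j\in K_j$ for $j\le N$, and a small radius $\epsilon$. We write $X\lesssim Y$ if, for every $\delta>0$, we have $X\le e^{\delta/\alpha}Y$ once $\epsilon$, and then $\alpha$, are small enough. We write $X\approx Y$ if this holds in both directions. Since $\chi$ and $Q$ do not depend on $\epsilon$, such estimates suffice for (8) and (10).

Let $O_j$ be the $\epsilon$-ball about $a_j$, and let $\mu_j$ be the uniform distribution on the $\epsilon$-ball about $\Phi(a_j)\in K_j$. Start $x(t)$ at $a_j$, and stop the integrals in (12) when it leaves the $\epsilon$-tube about the noise-free orbit. For $|\delta x|\le\epsilon$ and $|v|\le2\epsilon$ we then have $|u|\le C\epsilon$. The stochastic integral and its $v$-derivatives have bounded second moments for $|v|\le1$. By Sobolev's inequality, so has its supremum over $v$. Hence, with probability at least $\frac12$, the path stays in the tube and $Z\ge\exp[-(C\epsilon^2+\alpha^{1/4})/\alpha]$ for all $|v|\le2\epsilon$ at once. Averaging the identity $P\varphi(a_j+\delta x)=\mathbb E_{a_j}[Z\varphi(X_1+v)]$ over these $v$, for $\varphi\ge0$, gives

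$$P(x,\cdot)\ge2\eta\,\mu_j\quad(x\in O_j),\qquad \eta\gtrsim1. \tag{13}$$

At any fixed $\alpha$, the same argument with large radii gives a positive minorant on every compact set. Harris's theorem [12] then provides a unique stationary law $\varrho$, with $\varrho(H^r)\le C_r$, and geometric convergence to it for functions bounded by a multiple of $H$. The constants of this convergence are locally uniform in $\alpha>0$.

We can now write (6) in closed form, by the usual martingale construction [13]. Put

$$z=e^{i\nu},\quad Y_n=\int_0^1e^{i\omega t}\tilde q(n+t)\,dt,\quad \bar Y(x)=\mathbb E_xY_0,\quad \psi=\sum_{n\ge0}z^nP^n\bar Y.$$

The variables $D_n=Y_n+z\psi(X_{n+1})-\psi(X_n)$ are martingale differences, and

$$\sum_{j<n}z^jD_j=\int_0^ne^{i\omega t}\tilde q\,dt+z^n\psi(X_n)-\psi(X_0).$$

The last two terms do not affect the limits (6). With $D=D_0$ we obtain

$$2\pi Q=\mathbb E|D|^2,\qquad \chi=\alpha^{-1/2}\,\mathbb E\Big[D\int_0^1e^{-i\Omega t}\hat e\cdot dW\Big]. \tag{14}$$

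At fixed $\alpha$ both are continuous in $\nu$. The Cauchy–Schwarz inequality gives, for all $\alpha$, the familiar bound by the input SNR [14],

$$R\le\pi A^2/2\alpha. \tag{15}$$

Next we cut the motion into excursions, using Nummelin's splitting [12]. A step from $x\in O_j$ to $y$ is declared a regeneration of type $j$ with probability $\eta\,[d\mu_j/dP(x,\cdot)](y)\le\frac12$. This leaves the process unchanged. Let $T\ge1$ be the time at which the first such step ends, and $J$ its type. Given $J$, the point $X_T$ has law $\mu_J$ and is independent of $T,X_0,\dots,X_{T-1}$. Write $\mathbb E_i$ for averages with initial law $\mu_i$, and put

$$p_j(x)=\mathbb P_x(J=j),\qquad p_{ij}=\mu_i(p_j),\qquad \tau_i=\mathbb E_iT.$$

Excursions are short. Take a sublevel set of $H$ so large that the $r$th moment of its hitting time is at most $C_rH^r(x)$. Each of its points reaches some $a_j$ at arbitrarily small cost. By compactness, the large deviation lower bound and (13), a regeneration follows within a fixed number of steps with probability $b\gtrsim1$. Repeating the attempt after each return to the set gives

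$$\|T\|_r\le C_rH(x)+C_r\sum_{n\ge0}(1-b)^{n/r}\le C_r'H(x)/b,$$

where the constants may depend on $\epsilon$. By Hölder's inequality, for each $r$,

$$\|T\|_r\lesssim H(x),\qquad \Big\|\sum_{n<T}|Y_n|\Big\|_r+\Big\|\sum_{n<T}H(X_n)\Big\|_r\lesssim H^2(x). \tag{16}$$

Since $b$ does not depend on $r$, there is also a number $n_*\lesssim1$ for which $\mathbb P_x(T>n_*)$ is smaller than every $e^{-C/\alpha}$, uniformly on compact sets.

Let $\mathcal N_a$ be the open $2\epsilon$-neighbourhood of $K_a$, for $a\le N'$, and let $\mathcal N$ be their union. We claim that, for $x$ in the support of $\mu_i$ and $a,j\ne i$,

$$\mathbb P_x(X_n\in\mathcal N_a\ \text{for some }n<T)\lesssim e^{-V(K_i,K_a)/\alpha},\qquad p_j(x)\approx e^{-V_{ij}/\alpha}. \tag{17}$$

The lower bound on $p_j$ follows by tracking a nearly optimal path to $O_j$ for a bounded number of steps. Regeneration is avoided on each step with conditional probability at least $\frac12$, and is then achieved with probability $\eta$.

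For the upper bounds we adapt the argument of [9]. Every noise-free orbit enters $\mathcal N$. By compactness, staying in $\{H\le H_1\}\setminus\mathcal N$ for a sufficiently long fixed time has positive minimal action. By iteration, a longer fixed stay is less likely than any prescribed $e^{-C/\alpha}$. So is leaving $\{H\le H_1\}$ in that time, if $H_1$ was chosen large. The finite-time upper bound and the continuity of $V$ now show that, from $\mathcal N_a$, the next visit to $\mathcal N$ falls in $\mathcal N_{a'}$ with probability $\lesssim e^{-V(K_a,K_{a'})/\alpha}$.

Given a path from $\mathcal N_i$ to $\mathcal N_a$, erase the loops from its sequence of visited classes. Fewer than $N'$ such passages remain, and they occupy successive time intervals. There are at most $n_*^{N'}\lesssim1$ choices for their starting times before $n_*$. The Markov property and the triangle inequality for $V$ give the first bound in (17). This bound also controls $p_j$, because $J=j$ requires a visit to $O_j\subset\mathcal N_j$.

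Hölder's inequality with a large exponent and the triangle inequality give two consequences, for $j\ne i$:

$$\mathbb E_i[T;\,J=j]\lesssim p_{ij},\qquad \sum_ap_{ia}p_{aj}\lesssim p_{ij}. \tag{18}$$

Let $\kappa_i$ be the stationary vector of $(p_{ij})$, normalised by $\sum\kappa_i\tau_i=1$. Define the populations $w_i=\kappa_i\tau_i$ and the fluxes $c_{ij}=\kappa_ip_{ij}$. The flux into each state equals the flux out of it. The Markov chain tree formula [9] and (16), (17) give

$$w_i\approx e^{-U_i/\alpha},\qquad c_{ij}+c_{ji}\approx e^{-\lambda_{ij}/\alpha}. \tag{19}$$

The stationary law is $\varrho=\sum w_i\varrho_i$, where $\varrho_i(\varphi)=\tau_i^{-1}\mathbb E_i\sum_{n<T}\varphi(X_n)$. These measures satisfy

$$\varrho_iP-\varrho_i=\tau_i^{-1}\Big(\sum_jp_{ij}\mu_j-\mu_i\Big).$$

Testing this identity on $H^r$ gives $\varrho_i(H^r)\le C_r$. Its right side tends to zero, so every limit of $\varrho_i$ as $\alpha\to0$ is $\Phi$-invariant. By Poincaré recurrence such a limit is carried by the classes, and by (16), (17) it is carried by $K_i$ alone. Thus the numbers $f_i=\varrho_i(\bar Y)$ are bounded and, apart from a common additive constant, approach the sets $\mathcal F_i$.

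Put $\psi_j=\mu_j(\psi)$. Optional stopping gives the exact relation

$$\psi(x)=\mathbb E_x\Big[\sum_{n<T}z^n\bar Y(X_n)+z^T\psi_J\Big]. \tag{20}$$

Average it over $\mu_i$ and split

$$z^T\psi_J=\psi_J+(z^T-1)\psi_i+(z^T-1)(\psi_J-\psi_i).$$

By (16) and (18), the vector $\Psi=(\psi_1,\dots,\psi_N)$ obeys

$$(M-i\nu)\Psi=f',\qquad (M\varphi)_i=\frac1{w_i}\sum_jc_{ij}(\varphi_i-\varphi_j), \tag{21}$$

where

$$|f_i'-f_i|\lesssim\big(|\nu|+\max_{j\ne i}p_{ij}\big)\big(1+|\nu|\max_j|\psi_j|\big).$$

The first factor on the right is exponentially small.

To analyse (21), put $(\varphi,\varphi')=\sum w_i\varphi_i\bar\varphi'_i$ and $\mathcal D(\varphi)=\sum c_{ij}|\varphi_i-\varphi_j|^2$. Then

$${\rm Re}(M\varphi,\varphi)=\tfrac12\mathcal D(\varphi),\qquad |(M\varphi,\varphi')|\le N\,\mathcal D(\varphi)^{1/2}\mathcal D(\varphi')^{1/2}. \tag{22}$$

The equality follows from flux balance. The inequality is the sector condition [13]. To obtain it, decompose the flux into cycles of length at most $N$, subtract from $\varphi'$ on each cycle its value at one vertex, and apply Cauchy–Schwarz.

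By (22), every eigenvalue $\zeta$ of $M$ satisfies $|\zeta|\le2N\,{\rm Re}\,\zeta$. The matrix $\Pi=|\nu|(|\nu|+M)^{-1}$ is stochastic, and

$$|\nu|(M-i\nu)^{-1}=[1-(1+i\,{\rm sgn}\,\nu)\Pi]^{-1}\Pi.$$

The bracket has bounded entries. Its determinant is $\prod(\zeta-i\nu)/(\zeta+|\nu|)$, of modulus at least $(4N+1)^{-N}$. Cramer's rule therefore gives $|\nu|\max|\psi_j|\le C\max|f'_j|$. Combined with the error bound in (21), this shows that $f'-f\to0$ and that $\nu\Psi$ and $M\Psi$ are bounded.

For real $\varphi$ and $\mathcal S=\{a:\varphi_a\ge\varphi_i\}$, flux balance gives

$$\sum_{a\in\mathcal S}w_a(M\varphi)_a=\sum_{a\in\mathcal S,\ j\notin\mathcal S}\big[c_{aj}(\varphi_i-\varphi_j)+c_{ja}(\varphi_a-\varphi_i)\big].$$

Every term on the right is non-negative. Hence $c_{ij}(\varphi_i-\varphi_j)\le\max|M\varphi|$. Applying this to $\pm{\rm Re}\,\Psi$ and $\pm{\rm Im}\,\Psi$, we have altogether

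$$|\nu\psi_j|\le C,\qquad c_{ij}|\psi_i-\psi_j|\le C. \tag{23}$$

The central estimate is

$$\mathcal D(\Psi)\approx\max_{k\ge2}\ \min\big(e^{(\Delta_k-U_k)/\alpha},\ e^{(2s-\Delta_k-U_k)/\alpha}\big). \tag{24}$$

To prove it, note that at each level $\lambda$ the relation $\Lambda_{ij}\le\lambda$ partitions the attractors into blocks. The relation $\Lambda_{ij}<\lambda$ partitions these into sub-blocks. By (19), links that leave a sub-block carry flux $\lesssim e^{-\lambda/\alpha}$. Also by (19), any $\varphi$ varies over a block by $\lesssim e^{\lambda/2\alpha}\mathcal D(\varphi)^{1/2}$.

For the upper bound, take successive differences of the $w$-averages of $f'$ over these partitions. This writes $f'$ as a constant, which does not affect $\mathcal D(\Psi)$, plus fewer than $N$ bounded functions $y$. Each $y$ has zero mean, is supported on one block at some level $\lambda$, and is constant on its sub-blocks. Call the sub-block containing the smallest index of the block the first, and let $k$ be the smallest index in the others. Then $\lambda=U_k+\Delta_k$. Since $y$ has zero mean, $\sum w_i|y_i|\lesssim e^{-U_k/\alpha}$. Therefore

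$$\mathcal D(y)\lesssim e^{-\lambda/\alpha},\qquad |(y,\varphi)|\lesssim e^{(\lambda/2-U_k)/\alpha}\,\mathcal D(\varphi)^{1/2}.$$

Let $\varphi=(M-i\nu)^{-1}y$. From $\frac12\mathcal D(\varphi)={\rm Re}(y,\varphi)$ we get $\mathcal D(\varphi)\lesssim e^{(\Delta_k-U_k)/\alpha}$. Alternatively, $\varphi'=\varphi+y/i\nu$ solves $(M-i\nu)\varphi'=My/i\nu$. Pairing this with $\varphi'$ and using (22) gives $\mathcal D(\varphi)\le C\mathcal D(y)/\nu^2\lesssim e^{(2s-\Delta_k-U_k)/\alpha}$. Summing over the functions $y$ proves the upper bound.

For the lower bound, fix $k$, put $\lambda=U_k+\Delta_k$, and choose $j<k$ with $\Lambda_{jk}=\lambda$. Let $\mathcal S,\mathcal S'$ be the sub-blocks containing $k$ and $j$, and take $y=1_{\mathcal S}/w(\mathcal S)-1_{\mathcal S'}/w(\mathcal S')$. Then $(f',y)$ is the difference of the averages of $f'$ over $\mathcal S$ and $\mathcal S'$. Each average is dominated by the members with the least $U$. Since $q$ distinguishes the attractors, $|(f',y)|\ge c$. Also $\mathcal D(y)\lesssim e^{(2U_k-\lambda)/\alpha}$. Pairing (21) with $y$ gives

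$$c\le|(M\Psi,y)|+|\nu|\,|(\Psi,y)|\lesssim\mathcal D(\Psi)^{1/2}\big(e^{(2U_k-\lambda)/2\alpha}+|\nu|e^{\lambda/2\alpha}\big),$$

which completes (24).

We now transfer these estimates to $D$. Put $\phi(x)=\sum_jp_j(x)\psi_j$. By (16), (20) and (23), $|\psi-\phi|\lesssim H^2$ and $|\nu\phi|\le C$. So $D$ differs from $\phi(X_1)-\phi(X_0)$ by a term whose $L^r$ norms are all $\lesssim1$. Jensen's inequality gives $|\phi(x)-\psi_i|^r\le\sum_jp_j(x)|\psi_j-\psi_i|^r$. Furthermore, by (18), for $j\ne i$,

$$\mathbb E_i\sum_{n\le T}p_j(X_n)=\mathbb E_i[T;\,J=j]+\sum_ap_{ia}p_{aj}\lesssim p_{ij}.$$

Summing over an excursion from $i$, with weight $\kappa_i$, yields

$$\mathbb E|D|^r\lesssim1+\sum c_{ij}|\psi_i-\psi_j|^r. \tag{25}$$

For $r=2$ this bounds $Q$ above by $1+\mathcal D(\Psi)$, in the sense of $\lesssim$. For $r$ near 1, (23) bounds the sum by $C\sum c_{ij}^{1-r}\le e^{C(r-1)/\alpha}$. Thus for any $\delta>0$ there is an $r>1$ with $\|D\|_r\le e^{\delta/\alpha}$ at small $\alpha$. Hölder's inequality in (14) gives $|\chi|\lesssim1$.

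For the lower bound on $Q$, orthogonality of martingale differences gives

$$\mathbb E|D|^2=\sum_i\kappa_i\,\mathbb E_i\Big|\sum_{n<T}z^nD_n\Big|^2.$$

The inner sum telescopes to $\psi(X_T)-\phi(X_0)$, up to an error of $L^2$ norm $\lesssim1$. The conditional mean of this quantity, given $X_0$ and $J$, is $\psi_J-\phi(X_0)$. Its mean square is therefore at least

$$\mathbb E_i\,{\rm Var}(\psi_J\,|\,X_0)\ge\sum_j\mathbb E_i[p_i(X_0)p_j(X_0)]\,|\psi_j-\psi_i|^2\ge\tfrac12\sum_jp_{ij}|\psi_j-\psi_i|^2,$$

because $p_i(X_0)\ge\frac12$ by (17). Hence $1+Q\approx1+\mathcal D(\Psi)$, and (24) gives the second relation in (8).

The third relation in (8) follows from $|\chi|\lesssim1$ when $Q\ge1$, and from (15) when $Q<1$. At $s=\Delta_k$ it reads $R(\alpha_\nu)\le A^2|\nu|^{g-o(1)}$. By continuity in $\nu$, $R(\alpha_1)$ stays above a positive constant as $\nu\to0$. Together with (15), this proves (9) and completes (I).

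Result (II) needs a lower bound on the signal, which comes from time-translation symmetry. Put $q_1=\int_0^1e^{i\omega_Ft}\langle q(t)\rangle dt$. If the drive in (3) is replaced by $F\cos\omega_F(t+\theta)$, the steady state is simply shifted in time. Its initial law $\varrho^\theta$ is the law of $x(\theta)$. The mean of the unchanged functional $D$ in this state is

$$\int_0^1e^{i\omega t}\big[\langle q(t+\theta)\rangle-\langle q(t)\rangle\big]dt+(z-1)\varrho^\theta(\psi).$$

Differentiate at $\theta=0$. The change of initial law does not contribute to the derivative of the mean of $D$, since $\mathbb E_xD=0$ for every $x$. Girsanov's and Itô's formulae give the exact identity

$$-\frac{F\omega_F}{\sqrt\alpha}\,\mathbb E\Big[D\int_0^1\sin\omega_Ft\,dW\Big]=\int_0^1e^{i\omega t}\langle\dot q\rangle\,dt+(z-1)\,\varrho(L_0\psi). \tag{26}$$

To justify and estimate the last term, use (12) with $v=0$:

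$$\psi(x+\delta x)=\psi(x)+\mathbb E_x[ZD]+\int_0^1e^{i\omega t}h_q(t)\,dt,$$

where $h_q$ is the coordinate component of $h$. For (3) we have $|u|^2\le C|\delta x|^2H$ when $|\delta x|\le1$. By (2), $\int_0^1H\,dt$ has a finite exponential moment. So $Z$ is twice continuously differentiable in $L^2$ for small $\delta x$, and its derivatives at zero are polynomials in integrals with finite moments of all orders. Thus $\psi$ is $C^2$, with derivatives bounded at fixed $\alpha$ by a power of $H$, and

$$L_0\psi(x)=\mathbb E_x[D\,\Xi]+O(H(x)).$$

Here $\Xi$ is $L_0$ applied to $Z$ in the variable $\delta x$ at zero, with coefficients evaluated at $x$. All its stationary $L^r$ norms are $O(\alpha^{-1/2})$.

Inserting $e^{-i\nu t}=1+O(\nu)$ in the stochastic integral turns the left side of (26) into $-\frac i2F\omega_F(\chi-\chi')$. The first term on the right is $-i\omega_Fq_1+O(\nu)$. Hölder's inequality therefore gives, for each $r>1$,

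$$|\chi-\chi'-2q_1/F|\le C_r\,\alpha^{-1/2}|\nu|\,(1+\|D\|_r). \tag{27}$$

The right side tends to zero for $s\ge s_0$, by the bound following (25).

Energy balance over one period reads

$$F\omega_F\,{\rm Im}\,q_1=2\Gamma\int_0^1\langle\dot q^2\rangle\,dt-\tfrac12\alpha.$$

No noise-free solution of (3) is at rest for a whole period. Since $\varrho$ is tight as $\alpha\to0$, it follows that ${\rm Im}\,q_1\ge c$ for all $\alpha$ up to some $\alpha_0$. Hence $|\chi|^2+|\chi'|^2\ge c$. The two channels share the same background $Q$, so (8) gives (10).

In terms of $\nu$, (10) says that $R+R'=A^2|\nu|^{\Theta(s)/s+o(1)}$. This is at least $A^2|\nu|^{g+o(1)}$, with equality at $\alpha_\nu$ when $g>0$. On any fixed interval $\alpha'\le\alpha\le\alpha_0$, Harris's theorem bounds $\|D\|_2$, so (27) keeps $R+R'$ above a positive constant as $\nu\to0$. Throughout the range considered in (II), (15) gives $R+R'\le CA^2\ln(1/|\nu|)$. The largest enhancement is therefore $|\nu|^{-g+o(1)}$.

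To separate the channels, fix an $\alpha$ at which $q_1\ne0$ for some $F$. By Girsanov's formula, $P$ depends analytically on $F$ as an operator on functions bounded by a multiple of $H$. Its eigenvalue 1 is simple and isolated, so $q_1$ is real-analytic in $F$ [15]. At $\nu=0$, (26) gives $\chi-\chi'=2q_1/F$. Varying $F$ in place of $\theta$ gives $\chi+\chi'=2\partial_Fq_1$. Thus

$$\chi=F^{-1}\partial_F(Fq_1),\qquad \chi'=F\,\partial_F(q_1/F). \tag{28}$$

Now $Fq_1\to0$ as $F\to0$. Also $q_1/F\to0$ as $F\to\infty$, because $\langle q^4\rangle\le C\langle H\rangle\le C(1+F^2)$. Neither function is identically zero, so neither is constant. Both derivatives in (28) therefore have only isolated zeros, which completes (II).

Three points may be made in conclusion. First, SR in the SNR is not confined to the KPT. By (11) it occupies the whole band $\frac12<V_{12}/V_{21}<2$. The factor of two is the one met in [8], and for two periodic attractors it can be anticipated from the two-state formulae of [3]. Here it is derived without those formulae, as one case of the general criterion $\Delta_k>U_k$.

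The band is not narrow. Near the spinode point the motion is usually approximated by that in a quartic double well [16]. The barrier ratio is then $\rho^3(\rho+2)/(2\rho+1)$, where $\rho$ is the ratio of the distances of the two minima from the barrier top. It equals 2 at $\rho\simeq1.297$. In this approximation the band covers the central 22% of the bistable interval of $F$.

Secondly, each attractor with $\Delta_k>U_k$ can produce its own dip in the SNR, so (10) allows up to $N-1$ resonances. For example, let $N=3$, $U_k<\Delta_k$ for $k=2,3$, and $|U_3-U_2|<\Delta_3-\Delta_2$. There is then an additional maximum between the two dips, at

$$\alpha\simeq\frac{\Delta_2+\Delta_3+U_3-U_2}{2\ln(1/|\nu|)}.$$

Multiple maxima are known in scale-invariant models [17]. Here they result from the hierarchy of barriers alone.

Finally, we note the limits of these results. They are of logarithmic accuracy, and they concern additive white noise and finitely many classes. They do not locate the last maximum of the SNR, which lies outside the weak-noise range. When $g=0$, (II) excludes a power-law enhancement but not a weaker one. Within these limits the nature of the attractors is immaterial: the exponents are fixed by the activation energies $V_{ij}$.

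<div align="center">References</div>

1. L Gammaitoni, P Hänggi, P Jung and F Marchesoni, *Rev. Mod. Phys.* **70**, 223 (1998).
2. M I Dykman, D G Luchinsky, R Mannella, P V E McClintock, N D Stein and N G Stocks, "High frequency stochastic resonance in periodically driven systems", arXiv preprint (August 1993).
3. M I Dykman, D G Luchinsky, R Mannella, P V E McClintock, N D Stein and N G Stocks, *Phys. Rev. E* **49**, 1198 (1994); arXiv:chao-dyn/9308003.
4. H B Chan and C Stambaugh, *Phys. Rev. B* **73**, 224301 (2006); R Almog, S Zaitsev, O Shtempluck and E Buks, *Appl. Phys. Lett.* **90**, 013508 (2007).
5. "Noise-activated switching between chaotic attractors in a Kerr parametric oscillator", arXiv:2612.33780 (2026).
6. V Lucarini, *Phys. Rev. E* **100**, 062124 (2019); arXiv:1910.05048.
7. M I Freidlin, *Physica D* **137**, 333 (2000); S Herrmann, P Imkeller and D Peithmann, *Ann. Appl. Probab.* **16**, 1851 (2006).
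8. B Lindner and I M Sokolov, *Phys. Rev. E* **93**, 042106 (2016); R Kullmann, G Knoll, D Bernardi and B Lindner, *Phys. Rev. E* **105**, 014416 (2022).
9. M I Freidlin and A D Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, Berlin, 2012), Chapters 3, 4 and 6.
10. A Trouvé, *SIAM J. Control Optim.* **34**, 966 (1996).
11. A Guillin and F-Y Wang, *J. Differential Equations* **253**, 20 (2012).
12. S Meyn and R L Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. (Cambridge University Press, 2009), Chapters 5, 15 and 16.
13. T Komorowski, C Landim and S Olla, *Fluctuations in Markov Processes* (Springer, Berlin, 2012).
14. M DeWeese and W Bialek, *Nuovo Cimento D* **17**, 733 (1995); A Dechant, *Phys. Rev. Lett.* **136**, 207101 (2026).
15. T Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chapter VII.
16. M I Dykman and M A Krivoglaz, *Physica A* **104**, 480 (1980).
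17. J M G Vilar and J M Rubí, *Phys. Rev. Lett.* **78**, 2882 (1997).
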